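\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\h}{\mathrm{h}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\hb}[2]{\{#1,#2\}_{\mathrm{h}}}
\newcommand{\smb}[2]{\{#1,#2\}_{\mathrm{s}}}
\newcommand{\ham}{\mathrm{Ham}(X)}
\newcommand{\cinf}{C^\infty(X)}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\maps}{\colon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{The Lie 2-Algebra of Observables \\ and the Leibniz Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
A `2-plectic' manifold carries a closed nondegenerate 3-form, much as a
symplectic manifold carries a closed nondegenerate 2-form.  Baez,
Hoffnung and Rogers proved that its observables form a hemistrict Lie
2-algebra under one bracket and a semistrict Lie 2-algebra under another,
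and that the two are isomorphic.  Here we give a simpler proof.  A
two-line induction extends the equation defining a Hamiltonian form to
tensor products of such forms.  This exhibits the Jacobiator as a
coboundary in the Leibniz complex.  The Jacobi identity up to homotopy,
its coherence law, and the isomorphism can all be read off from this
one fact.
\end{abstract}

\section{Introduction}
\label{introduction}

The Poisson bracket of two observables in classical mechanics can be
computed in two ways.  We can differentiate one observable along the
flow of the other, or we can feed both of their Hamiltonian vector
fields into the symplectic form:
\[   \hb{F}{G} = \LL_{v_F} G, \qquad
     \smb{F}{G} = \iota_{v_G} \iota_{v_F} \omega .  \]
The first recipe explains the Jacobi identity, while the second explains
antisymmetry.  They give the same answer, so we get a Lie algebra.

For a classical string, $\omega$ is a 3-form, observables are 1-forms,
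and the two recipes differ by an exact form.  Each keeps one of the Lie
algebra laws and obeys the other only up to homotopy.  The main result of
Baez, Hoffnung and Rogers \cite[Sec.\ 4]{BHR} makes this precise.  For any
closed nondegenerate 3-form:
\begin{itemize}
\item The first bracket gives a `hemistrict' Lie 2-algebra, with
alternator $S_{F,G} = -(\iota_{v_F} G + \iota_{v_G} F)$.
\item The second gives a `semistrict' Lie 2-algebra, with Jacobiator
$J_{F,G,H} = -\iota_{v_F}\iota_{v_G}\iota_{v_H}\omega$.
\item These Lie 2-algebras are isomorphic.
\end{itemize}

Most of the work in proving this concerns $J$.  One must show that $dJ$
measures the failure of the Jacobi identity, that $J$ satisfies a
coherence law in four variables, and that $J$ is compatible with the
proposed isomorphism.  The original proof has a separate calculation for
each.  Later Rogers \cite[Lemma 3.7]{Rogers} obtained the first two,
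for forms of any degree, from a formula for
$d\iota(v_1 \wedge \cdots \wedge v_m)\omega$, which he proved by
induction using the Schouten bracket.  Fiorenza, Rogers and Schreiber
\cite{FRS} start from an extended Cartan formula that generalizes it.
On this route the isomorphism still needs its own verification: see
Rogers \cite[App.\ A]{RogersThesis}, and Dehling \cite{Dehling} for
4-forms.

It is natural to ask: {\it is there a single reason for all three
properties of $J$?}

There is: {\it $J$ is a coboundary}.  A bracket that obeys the Jacobi
identity, antisymmetric or not, defines a boundary operator $\partial$ on
tensor powers.  Using the first bracket to define $\partial$, and setting
$\Phi_{F,G} = \iota_{v_F} G$, we shall see that
\[         J = -\Phi \partial .  \]
As it stands, this equation is the compatibility of $J$ with the
isomorphism.  Composed with $d$, it is the Jacobi identity up to
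homotopy.  Composed with $\partial$, it is the coherence law.  Its proof
is a two-line induction based on the ordinary Cartan formula.  So one
short argument replaces the three calculations.  It needs neither
multivector calculus nor Rogers' formula, which instead drops out as a
corollary.

The ingredients have a history.  The operator $\partial$ and the inductive
proof that $\partial^2 = 0$ come from Loday's work on Leibniz homology
\cite[Sec.\ 10.6]{Loday}; see also Loday and Pirashvili \cite{LP}.
The Cartan 3-cocycle of an invariant symmetric form on a Lie algebra is
known to be a coboundary in this complex \cite{Pirashvili},
\cite[Sec.\ 2]{FW}, and Roytenberg \cite{Roytenberg} used Leibniz
cocycles to classify skeletal Lie 2-algebras.  The closest relative of
our key identity, Prop.\ \ref{key}, lies in the theory of homotopy moment
maps \cite{CFRZ}.  There Fr\'egier, Laurent-Gengoux and Zambon
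\cite[Sec.\ 4]{FLZ} prove an identity of the same shape, with the same
iterated contractions, for a Lie algebra with equivariantly chosen
Hamiltonian forms $\mu(x)$ satisfying $\iota_{v_x}\mu(x) = 0$.  They
work with alternating cochains and rely on the extended Cartan formula.
Our observation is that with tensors in place of alternating cochains,
the identity holds for all observables at once, has a much shorter
proof, and can be used to construct the Lie 2-algebra itself.

Section \ref{multisymplectic} fixes notation, and Section \ref{Poisson}
proves the key identity.  In Section \ref{lie2} we deduce the three
statements above, as Thms.\ \ref{hemistrict}, \ref{semistrict} and
\ref{isomorphism}.  The proofs assume only the basic rules for
differential forms.  Section \ref{conclusions} mentions two further
questions.

\section{Multisymplectic Geometry}
\label{multisymplectic}

Our theorems concern 3-forms, but until Section \ref{lie2} it costs
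nothing to allow forms of any degree.  The terminology is that of
\cite{BHR}.

\begin{definition}
An {\bf $n$-plectic manifold} $(X,\omega)$ is a smooth manifold $X$ with a
closed $(n+1)$-form $\omega$ for which the map $v \mapsto \iota_v \omega$
is injective on every tangent space.
\end{definition}

Here $\iota_v$ is contraction in the first slot.  It is related to the
Lie derivative $\LL_v$ by the standard rules
\[
\LL_v = d\iota_v + \iota_v d, \qquad
[\LL_v, \iota_w] = \iota_{[v,w]}, \qquad
[\LL_v, \LL_w] = \LL_{[v,w]} .
\]
The first of these is Cartan's formula.  It implies that $\LL_v$ commutes
with $d$.

\section{Poisson Brackets}
\label{Poisson}

Fix an $n$-plectic manifold $(X,\omega)$.

\begin{definition}
We call an $(n-1)$-form $F$ {\bf Hamiltonian} when
$dF = -\iota_{v_F}\omega$ for some vector field $v_F$, and write $\ham$
for the vector space of such forms.
\end{definition}

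By nondegeneracy $F$ determines $v_F$, which depends linearly on $F$ and
vanishes when $F$ is exact.  We abbreviate $\iota_{v_F}$ to $\iota_F$
and $\LL_{v_F}$ to $\LL_F$.

\begin{definition}
The {\bf hemi-bracket} and {\bf semi-bracket} of $F,G \in \ham$ are
\[  \hb{F}{G} = \LL_F G, \qquad \smb{F}{G} = \iota_G \iota_F \omega . \]
\end{definition}

We start with a familiar fact.

\begin{prop}
\label{closure}
The form $\hb{F}{G}$ is Hamiltonian, with vector field $[v_F,v_G]$.  Thus
\begin{equation}
\label{product}
[\LL_F,\iota_G] = \iota_{\hb{F}{G}}, \qquad
[\LL_F,\LL_G] = \LL_{\hb{F}{G}} .
\end{equation}
\end{prop}

\begin{proof}
We have $\LL_F \omega = d\iota_F\omega = -ddF = 0$, so
$d\LL_F G = -\LL_F \iota_G \omega = -\iota_{[v_F,v_G]}\omega$.
\end{proof}

Now consider tensors of observables.  Let
$T = \bigoplus_{k \ge 1} \ham^{\otimes k}$, with tensor products taken
over $\mathbb{R}$, and let $\LL_F$ act on $T$ by the product rule.  We
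define a linear map $\partial \maps T \to T$, and two linear maps $\Phi$
and $W$ from $T$ to differential forms, by recursion on the length of a
tensor:
\[
\begin{array}{lcl}
\partial F = 0, & \qquad &
\partial(F \otimes t) = \LL_F t - F \otimes \partial t, \\[3pt]
\Phi(F) = F, & &
\Phi(F \otimes t) = \iota_F \Phi(t), \\[3pt]
W(F) = -\iota_F \omega, & &
W(F \otimes t) = -\iota_F W(t).
\end{array}
\]
Eq.\ (\ref{product}) says that $\LL_F$ obeys the product rule on
expressions of the form $\iota_G \beta$ and $\LL_G H$.  Since $\Phi$ and
$\partial$ are assembled from these operations and tensor products,
{\it they both commute with every $\LL_F$}.

\begin{prop}
\label{key}
We have $\partial^2 = 0$ and
\begin{equation}
\label{master}
        W = d\Phi - \Phi\partial .
\end{equation}
Consequently $dW = -W\partial$.
\end{prop}

\begin{proof}
On tensors of length 1 the first equation is trivial, and the second is the
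definition of $v_F$.  If both hold on $t$, then
\[
\partial^2(F \otimes t) =
\partial \LL_F t - \LL_F \partial t + F \otimes \partial^2 t = 0 ,
\]
and by Cartan's formula
\begin{align*}
(d\Phi - \Phi\partial)(F \otimes t)
 &= d\iota_F \Phi(t) - \LL_F \Phi(t) + \iota_F \Phi(\partial t) \\
 &= -\iota_F (d\Phi - \Phi\partial)(t) \; = \; W(F \otimes t).
\end{align*}
Finally, $dW$ and $-W\partial$ both equal $-d\Phi\partial$.
\end{proof}

All that remains is to read off special cases.  We often write
arguments as subscripts, as in $\Phi_{F,G} = \iota_F G$.  Since
$\partial(F \otimes G) = \hb{F}{G}$ and $W_{F,G} = -\smb{F}{G}$,
Eq.\ (\ref{master}) in length 2 says
\begin{equation}
\label{two}
       \hb{F}{G} = \smb{F}{G} + d\Phi_{F,G} .
\end{equation}
So the semi-bracket is also Hamiltonian, with the same vector field as
the hemi-bracket.  As $W$ depends only on the vector fields of its
arguments, {\it the two brackets are interchangeable inside $W$}.

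\section{Lie 2-Algebras}
\label{lie2}

Let $L = (L_0 \stackrel{d}{\leftarrow} L_1)$ be a 2-term chain complex.
We give its tensor powers their usual differential, and write $\sigma$
for the signed switch map on $L \otimes L$.  A chain homotopy
$P \maps a \Rightarrow b$ is a linear map of degree 1 with
$b - a = dP + Pd$.  When its target is $L$, it can be nonzero only on
0-chains.

\begin{definition}
\label{lie2.defn}
A {\bf Lie 2-algebra} structure on $L$ consists of a chain map
$[\cdot,\cdot] \maps L \otimes L \to L$ and chain homotopies
\[
S \maps [\cdot,\cdot] \Rightarrow -[\cdot,\cdot] \circ \sigma, \qquad
J \maps [\cdot,[\cdot,\cdot]] \Rightarrow
[[\cdot,\cdot],\cdot] + [\cdot,[\cdot,\cdot]] \circ (\sigma \otimes 1),
\]
the {\bf alternator} and {\bf Jacobiator}, such that for all
$w,x,y,z \in L_0$:
\begin{align}
& J_{[w,x],y,z} + J_{x,[w,y],z} + J_{x,y,[w,z]}
 - J_{w,[x,y],z} - J_{w,y,[x,z]} + J_{w,x,[y,z]} \notag \\
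& \qquad = [w,J_{x,y,z}] - [x,J_{w,y,z}] + [y,J_{w,x,z}] + [J_{w,x,y},z],
\tag{A1} \\
& J_{x,y,z} + J_{y,x,z} = -[S_{x,y},z], \tag{A2} \\
& J_{x,y,z} + J_{x,z,y} = [x,S_{y,z}] - S_{[x,y],z} - S_{y,[x,z]},
\tag{A3} \\
& S_{x,[y,z]} = S_{[y,z],x}. \tag{A4}
\end{align}
It is {\bf hemistrict} if $J = 0$, and {\bf semistrict} if $S = 0$.
\end{definition}

These are Roytenberg's axioms \cite[Sec.\ 2]{Roytenberg}, which appear in
\cite{BHR} as commutative diagrams.\footnote{The presentation in
\cite{BHR} differs in small ways that do not affect our theorems.  It
asks that $J$ be antisymmetric, as both of ours are.  Its first diagram
is ordered as in Baez and Crans \cite{BC}.  That diagram is trivial when
$J = 0$, and in the setting of Thm.\ \ref{semistrict} it becomes (A1) on
permuting the arguments of $J$.  We read the signs on the Jacobiators in
its second diagram as in \cite{Roytenberg}.}

From now on let $n = 2$, and take
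\[    L = \big( \ham \stackrel{d}{\longleftarrow} \cinf \big). \]
We use $F,G,H$ for 0-chains and $f$ for a 1-chain.  Extend both brackets
to $L$ by setting $\hb{F}{f} = \LL_F f$ and declaring every other
bracket involving a function to be zero.  The semi-bracket is then a
chain map, because it vanishes when either argument is exact.  Moreover
\begin{equation}
\label{exact}
\hb{F}{f} = \Phi_{F,df}, \qquad \hb{f}{F} = 0 = \Phi_{df,F} .
\end{equation}
Eqs.\ (\ref{two}) and (\ref{exact}) together say that on $L \otimes L$,
\begin{equation}
\label{homotopy}
\hb{\cdot}{\cdot} - \smb{\cdot}{\cdot} = d\Phi + \Phi d .
\end{equation}
So the hemi-bracket is a chain map too, and $\Phi$ is a chain homotopy
from the semi-bracket to the hemi-bracket.

\begin{theorem}
\label{hemistrict}
For every 2-plectic manifold $(X,\omega)$, the following data make $L$
into a hemistrict Lie 2-algebra $L(X,\omega)_\h$:
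\begin{itemize}
\item the bracket $\hb{\cdot}{\cdot}$,
\item the alternator $S_{F,G} = -(\iota_F G + \iota_G F)$,
\item the zero Jacobiator.
\end{itemize}
\end{theorem}

\begin{proof}
Here $S = -\Phi - \Phi\sigma$.  Add Eq.\ (\ref{homotopy}) to its composite
with $\sigma$.  The semi-brackets cancel, leaving the statement that $S$
is the required homotopy.  The Jacobi identity for $x,y,z \in L$ is the
second half of Eq.\ (\ref{product}) when $x$ and $y$ are 1-forms.  When
either is a function, all its terms vanish, since $\hb{f}{\cdot} = 0$.
Both sides of (A1) and (A2) are zero.  Axiom (A3) holds because $\Phi$
commutes with $\LL_F$, and (A4) because $S$ is symmetric.
\end{proof}

\begin{theorem}
\label{semistrict}
For every 2-plectic manifold $(X,\omega)$, the following data make $L$
into a semistrict Lie 2-algebra $L(X,\omega)_\s$:
\begin{itemize}
\item the bracket $\smb{\cdot}{\cdot}$,
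\item the zero alternator,
\item the Jacobiator $J_{F,G,H} = -\iota_F \iota_G \iota_H \omega$.
\end{itemize}
\end{theorem}

\begin{proof}
The bracket and $J$ are antisymmetric, so zero is an alternator and
(A2)--(A4) hold.  On tensors of length 2, 3 and 4, the map $W$ equals
$-\smb{\cdot}{\cdot}$, $J$ and $0$, respectively.  Also
\begin{equation}
\label{three}
\partial(F \otimes G \otimes H) =
\hb{F}{G} \otimes H + G \otimes \hb{F}{H} - F \otimes \hb{G}{H} .
\end{equation}
Since the brackets are interchangeable inside $W$, the equation
$dW = -W\partial$ in length 3 reads
\[
dJ_{F,G,H} =
\smb{\smb{F}{G}}{H} + \smb{G}{\smb{F}{H}} - \smb{F}{\smb{G}{H}} .
\]
This is the homotopy condition on $J$ in degree 0.  In degree 1 both sides
of that condition vanish, since the bracket kills functions and $J$ kills
exact forms.  In length 4 the same equation reads $J\partial = 0$.  This is
(A1): by the recursion for $\partial$ and Eq.\ (\ref{three}), the left side
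of (A1) is $J\partial(w \otimes x \otimes y \otimes z)$, while its right
side is zero.
\end{proof}

To compare the two structures we need Roytenberg's notion of
homomorphism \cite{Roytenberg}, again written in equations.

\begin{definition}
A {\bf homomorphism} $(\psi,\Psi) \maps L \to L'$ of Lie 2-algebras is a
chain map $\psi$ together with a chain homotopy
$\Psi \maps [\cdot,\cdot]' \circ (\psi \otimes \psi) \Rightarrow
\psi \circ [\cdot,\cdot]$, such that for all $x,y,z \in L_0$:
\begin{align}
S'_{\psi x,\psi y} - \psi S_{x,y} &= \Psi_{x,y} + \Psi_{y,x}, \tag{H1} \\
\psi J_{x,y,z} - J'_{\psi x,\psi y,\psi z}
 &= \big( \Psi_{[x,y],z} + [\Psi_{x,y},\psi z]' \big)
  + \big( \Psi_{y,[x,z]} + [\psi y,\Psi_{x,z}]' \big) \notag \\
 &\qquad - \big( \Psi_{x,[y,z]} + [\psi x,\Psi_{y,z}]' \big). \tag{H2}
\end{align}
Composition is given by $(\psi',\Psi') \circ (\psi,\Psi) =
(\psi'\psi, \, \psi'\Psi + \Psi'(\psi \otimes \psi))$, with identity
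$(1,0)$.  An {\bf isomorphism} is an invertible homomorphism.
\end{definition}

\begin{theorem}
\label{isomorphism}
The pair $(1,\Phi)$ is an isomorphism
$L(X,\omega)_\h \to L(X,\omega)_\s$, with inverse $(1,-\Phi)$.
\end{theorem}

\begin{proof}
Let $S$ and $J$ be as in Thms.\ \ref{hemistrict} and \ref{semistrict},
respectively.  By Eq.\ (\ref{homotopy}), $\Phi$ and $-\Phi$ are homotopies
of the required kinds.  For both pairs, (H1) says $S = -\Phi - \Phi\sigma$.

For $(1,\Phi)$ the primed brackets in (H2) vanish, so by
Eq.\ (\ref{three}) this axiom says $J = -\Phi\partial$.  That is
Eq.\ (\ref{master}) in length 3, since $\Phi_{F,G,H} = \iota_F\iota_G H$
vanishes for a 1-form $H$.  For $(1,-\Phi)$, Eqs.\ (\ref{two}) and
(\ref{exact}) combine each pair of terms in (H2) into one:
\begin{align*}
\Phi_{\smb{F}{G},H} + \hb{\Phi_{F,G}}{H} &= \Phi_{\hb{F}{G},H}, \\
\Phi_{F,\smb{G}{H}} + \hb{F}{\Phi_{G,H}} &= \Phi_{F,\hb{G}{H}} .
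\end{align*}
So (H2) again says $J = -\Phi\partial$.  Both composites of our two
homomorphisms equal $(1,\Phi - \Phi) = (1,0)$.
\end{proof}

\section{Conclusions}
\label{conclusions}

Since Prop.\ \ref{key} holds for every $n$, it may be useful beyond the
2-plectic case.  We end with two questions, which we do not settle here.

\begin{itemize}
\item Does the argument give the isomorphism for all $n$?  Written out in
length $m$, the equation $dW = -W\partial$ is Rogers' formula
\cite[Lemma 3.7]{Rogers}, from which he builds the Lie $n$-algebra of
observables.  The values of $\Phi$ on longer tensors are natural
candidates for higher components of an isomorphism with a hemistrict
version.  One would also need to handle the higher alternators, as
Dehling \cite{Dehling} does for $n = 3$.

\item Can the Leibniz complex shorten other arguments about moment maps?
A homotopy moment map amounts to an alternating primitive of the cocycle
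$W$, pulled back to a Lie algebra of symmetries \cite{FLZ}, and such a
primitive need not exist.  Eq.\ (\ref{master}) shows that on the
observables themselves there is always a canonical primitive, though
usually not an alternating one.  It would be interesting to express the
known obstructions in terms of its failure to alternate.
\end{itemize}

\end{document}
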